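\documentclass{article}
\usepackage{natbib}
\usepackage{amssymb, dsfont, amsthm, times, amsmath}
\usepackage[margin=3cm]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\QQ}{\mathrm{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\ac}{\check{\mathbf{a}}}
\newcommand{\ah}{\hat{\mathbf{a}}}

\title{Cluster extent inference without a ceiling on the true discovery proportion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cluster extent inference in neuroimaging can be converted into simultaneous lower confidence bounds for the true discovery proportion (TDP) of all brain regions. The known bound is NP-hard to compute, and it stays below a ceiling set by the extent threshold, however strong the signal. We improve this bound uniformly, with the same thresholds and the same error level. Both for random fields and for random permutations, cluster inference leaves a computable part of its level unspent, and spending it gives bounds that converge to the true TDP. For Gaussian noise with well-conditioned covariance we also bound the number of active voxels in a cluster from its size alone. Among such bounds, ours attain the optimal TDP for large clusters and, under finite-range dependence, the optimal order of the number of uncertified voxels. At every subcritical cluster-forming threshold, a valid bound that dominates the NP-hard one can be computed in almost linear time.
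\end{abstract}

\section{Introduction}

An fMRI analysis produces a $z$-score for each of several hundred thousand voxels. Cluster extent inference keeps the voxels with a score above a threshold $z$, and reports the connected groups with more than $k$ voxels. The value of $k$ is calibrated by random field theory \citep{Friston1994} or by permutations \citep{Hayasaka2003}. The classic guarantee is that each reported cluster has at least one active voxel.

\citet{Goeman2023} proved that much more can be concluded. By their Theorem 1, every region has at least as many active voxels as must be deleted to break its supra-threshold part into pieces of size at most $k$. This holds simultaneously over all regions, and so bounds every \emph{true discovery proportion} (TDP). We call this the \emph{separator bound}. It has three limitations.
\begin{enumerate}
\item \emph{It has a ceiling.} With $k=72$, no region gets a TDP above $0.49$, whatever the data. Section 7.1 of that paper argues that a similar limit binds every method that rejects all supra-threshold connected sets of more than $k$ voxels.
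\item \emph{It is weak for thin clusters.} A line of voxels gets a TDP of at most $1/(k+1)$, however long it is.
\item \emph{It is hard to compute.} One has had to choose between a smaller certified bound (their Theorem 5) and a heuristic without error control.
\end{enumerate}

This paper removes the first limitation in both standard models, and the other two for Gaussian noise. All our bounds are at least as large as the separator bound for every region and every data set, with the same $z$, $k$ and error level $\alpha$. Theorems \ref{thm recycle} and \ref{thm perm} show that a second TDP method can be added for free, at an explicit level. The combination recovers the true TDP as the signal grows (Theorem \ref{thm consistent}), so the limit just mentioned does not hold in general. Theorems \ref{thm extent} and \ref{thm fast} obtain improvements from the supra-threshold set alone, the latter in almost linear time. Theorems \ref{thm level}--\ref{thm first order} show how little room remains.

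Other TDP methods for neuroimaging \citep{Rosenblatt2018, Blain2022, Andreella2023} start from voxelwise $p$-values; see \citet{Peyrouset2025} for a recent comparison. They have no ceiling, but may give TDP zero to a significant cluster. Joint tests of extent and height \citep{Poline1997} pay for the second statistic by changing the thresholds. The separator bound is a closed testing procedure \citep{Goeman2011}, so logical deduction alone cannot improve it \citep{Tran2026}. We know of no earlier method that retains it and removes its ceiling.

We build on two existing ideas. Passing unused error level to a second procedure is the gatekeeping principle of \citet{Dmitrienko2008}, and Theorem \ref{thm recycle} adapts their argument. Our contribution there is to show that cluster inference does leave some level unused, and to quantify it. The number of noise voxels that a connected set can collect is the subject of the theory of greedy lattice animals \citep{Cox1993}. For independent voxels, the role of the percolation threshold and the rate $p^{1/d}$ below are known in that theory \citep{Lee1993, Lee1997, Martin2002}. \citet{AriasCastro2013} used percolation to study the detection power of the largest cluster.

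\section{Motivating example} \label{sec example}

\citet{Goeman2023} analyze a working memory experiment with $m=257{,}659$ voxels, using $z=3.1$ and $\alpha=0.05$. Random field theory gives $k=32$, and the significant clusters are certified to contain over $12{,}000$ active voxels (their Appendix F). At this $k$, the separator bound cannot give any region a TDP above $0.58$.

The threshold $k$ protects against false clusters anywhere in the brain, but the analysis itself says that at least $12{,}000$ voxels are not null. Suppose we accept the usual random field formula, by which a null set $W$ produces a false cluster with probability at most $1-0.95^{|W|/m}$. Then a level of at least
\[
0.95^{1-12000/m}-0.95>0.0022
\]
is left. Theorem \ref{thm recycle} allows any other TDP method to be run at this level, and the larger of the two bounds to be reported. For instance, each voxel with $z$-score above $5.7$ may be declared active, on top of all conclusions of cluster inference. A Bonferroni analysis that gave up those conclusions would use the threshold $5.1$.

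\section{Cluster inference and the separator bound}

We largely use the notation of \citet{Goeman2023}, and cite their results by the numbering of the arXiv version. Throughout, $0<\alpha\le 1/2$ and $d\ge2$. Proofs are in Appendix \ref{sec proofs}.

\subsection{Voxels, clusters and bounds}

The mask $M\subset\mathbb{Z}^d$ has $m\geq2$ voxels. Two voxels are \emph{neighbors} if their $\ell_\infty$-distance is at most 1. A \emph{cluster} is a connected voxel set, and a \emph{component} of $V$ is a maximal cluster in $V$. The size of the largest cluster in $V$ is $\chi_V$. The supra-threshold set is $\bZ=\{v\in M\colon \mathbf{z}_v>z\}$.

An element $\PP$ of the model specifies the distribution of the data and the set $N\subseteq M$ of null voxels. The number of active voxels in $V$ is $a_\PP(V)=|V\setminus N|$. A bound $\bb$ is \emph{correct} if $\bb(V)\le a_\PP(V)$ for all $V\subseteq M$. It is \emph{valid at level $\beta$} if it is correct with probability at least $1-\beta$ under every $\PP$. The corresponding TDP bound is $\bb(V)/|V|$.

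\subsection{The separator bound}

The extent threshold $k$ satisfies, for every $\PP$,
\begin{equation} \label{eq threshold}
\PP(\chi_{N\cap\bZ}>k)\le\alpha .
\end{equation}
The separator bound is
\[
\ac(V)=s_k(V\cap\bZ),\qquad s_k(V)=\min\{|S|\colon \chi_{V\setminus S}\le k\}.
\]
It is correct whenever $\chi_{N\cap\bZ}\le k$, as we may then take $S=V\setminus N$. Hence it is valid at level $\alpha$. We write $\underline{\mathbf a}\le\ac$ for the polynomial-time bound of \citet[Theorem 5]{Goeman2023}.

The function $s_k$ is additive over components. For $k\ge1$ and $j=\lfloor k^{1/d}\rfloor$, deleting a random residue class modulo $j+1$ in each coordinate gives the ceiling \citep[cf.][Lemma 8]{Goeman2023}
\begin{equation} \label{eq ceiling}
s_k(V)\le\rho_k|V|,\qquad \rho_k=1-\Big(\frac{j}{j+1}\Big)^d\le\min\{1-2^{-d},\,dk^{-1/d}\}.
\end{equation}

From (\ref{eq threshold}) alone, $\ac$ cannot be improved. Fix a data set and a region $V$, and let $S$ attain $s_k(V\cap\bZ)$. The point mass at these data, with $N=V\setminus S$, satisfies (\ref{eq threshold}) and has $a_\PP(V)=\ac(V)$. An improvement must therefore use the model from which $k$ was calculated.

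\subsection{Two models}

In the \emph{random field model} there is a noise field $(\by_v)_{v\in M}$ with known law $\QQ$. The model consists of all $\PP$ under which $(\mathbf z_v)_{v\in N}$ is distributed as $(\by_v)_{v\in N}$; the scores of active voxels are unrestricted. We put $\bY=\{v\colon\by_v>z\}$, and $k$ is the smallest integer with $\QQ(\chi_\bY>k)\le\alpha$. The value of $z$ may be tuned to give equality here.

In the \emph{permutation model}, $\mathbf z_v$ is a function of the data $\bx_v$ at voxel $v$, on which a finite group acts. The joint law of $\bx_N=(\bx_v)_{v\in N}$ is invariant under the group, and $z$ is fixed. Let $\boldsymbol\pi_1$ be the identity, let $\boldsymbol\pi_2,\ldots,\boldsymbol\pi_w$ be independent uniform group elements, and let $r=\lfloor\alpha w\rfloor\ge1$. Then $k$ is the $(r+1)$th largest of the values $\chi_{\bZ(\boldsymbol\pi_i\bx)}$, $i=1,\ldots,w$.

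\section{Spending the unused error level}

A \emph{companion} is a family of bounds $(\bb_\beta)_{0\le\beta\le1}$, non-decreasing in $\beta$, such that $\bb_\beta$ is valid at level $\beta$. The simplest example, for valid voxelwise $p$-values, is the Bonferroni companion $\bb_\beta(V)=|\{v\in V\colon\mathbf p_v\le\beta/m\}|$. All-resolutions inference \citep{Rosenblatt2018} is another, under its own assumptions.

\subsection{Random fields}

Our first main result uses a bound $f(N)$ on the error probability that may depend on the null set.

\begin{theorem} \label{thm recycle}
Suppose $\PP(\chi_{N\cap\bZ}>k)\le f(N)\le\alpha$ for every $\PP$, where $f$ takes values in $[0,\alpha]$, and let
\[
\bd=\alpha-\max\{f(W)\colon W\subseteq M,\ \chi_{W\cap\bZ}\le k\}.
\]
For every companion and every data-dependent level $0\le\boldsymbol\beta\le\bd$, the bound $\ah=\ac\vee\bb_{\boldsymbol\beta}$ is valid at level $\alpha$.
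\end{theorem}

Taking $f\equiv\alpha$ gives Theorem 1 of \citet{Goeman2023}. If $f(W)=f_0(|W|)$ with $f_0$ increasing, then $\bd\ge\alpha-f_0(m-\underline{\mathbf a}(M))$, which is the calculation of Section \ref{sec example}. More generally, the maximum over $W$ can be replaced by a single null probability. Call a component \emph{large} if it has more than $k$ voxels, and define
\[
\underline\delta(U)=\alpha-\QQ(\textrm{some large component of $\bY$ is not contained in $U$}).
\]

\begin{lemma} \label{lem level}
In the random field model, Theorem \ref{thm recycle} applies with $\boldsymbol\beta=\underline\delta(\bZ)$. If $\QQ$ has a positive density and $\chi_U>k$, then $\underline\delta(U)>0$.
\end{lemma}

A single significant cluster thus frees a positive level, even if the global test has size exactly $\alpha$. Up to Monte Carlo error, $\underline\delta(\bZ)$ can be read from the same simulated null fields that give $k$. No separator problem has to be solved, so $\underline{\mathbf a}\vee\bb_{\underline\delta(\bZ)}$ is also a practical uniform improvement of $\underline{\mathbf a}$.

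\subsection{Permutations}

With permutations the null law is unknown, and the unused level has another source. Cluster sizes are integers, so ties occur, and ties are known to make permutation tests conservative \citep{Hemerik2018}. The next theorem recovers a part of this loss without any further distributional assumption.

Draw four more independent batches of $w-1$ uniform group elements. In each batch take the $r$th largest value of $\chi_{\bZ(\boldsymbol\pi\bx)}$, and let $\bar\bk$ be the largest of the four results. Let $h$ be the maximum of the $\mathrm{Beta}(r,w-r)$ density.

\begin{theorem} \label{thm perm}
In the permutation model, suppose the companion is valid conditionally on the orbit of $\bx_N$, and does not use the random group elements above. Then
\[
\ah=\ac\vee\bb_{\boldsymbol\beta},\qquad \boldsymbol\beta=\frac1{4h(\bar\bk+1)},
\]
is valid at level $\alpha$.
\end{theorem}

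The condition holds for companions that are themselves based on permutation tests. For $w=1000$ and $\alpha=0.05$ we have $h<59$, so $\bar\bk=80$ would give $\boldsymbol\beta>5\cdot10^{-5}$.

\subsection{Removing the ceiling}

\begin{theorem} \label{thm consistent}
Fix $M$ and the active set $A=M\setminus N$, and use the Bonferroni companion. Consider either of these settings.
\begin{enumerate}
\item The random field model with a positive density and $\boldsymbol\beta=\underline\delta(\bZ)$. Here $\chi_A>k$, $\mathbf z_v=\theta_v+\by_v$ with $\theta_v=0$ on $N$ and $\theta_v\to\infty$ on $A$, and $\mathbf p_v$ is the null upper tail probability at $\mathbf z_v$.
\item The permutation model with sign flips and fixed $w$. The subjects $(\bx_{iv})_{v\in M}$ are i.i.d.\ with finite variances and positive means on $A$, their number tends to infinity, and $\mathbf p_v=\exp\{-(\sum_i\bx_{iv})_+^2/(2\sum_i\bx_{iv}^2)\}$, with $0/0=0$.
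\end{enumerate}
Then $\liminf\PP(\textrm{$\ah(V)=a_\PP(V)$ for all $V\subseteq M$})\ge1-\alpha$.
\end{theorem}

Theorem 8 of \citet{Goeman2023} bounds their full closed testing procedure by $s_{k'}(V\cap\bZ)$, where $k'$ is the extent threshold for the mask $M\setminus\bZ$. The remark following it extends this limit to all methods that reject every supra-threshold cluster of more than $k$ voxels. Theorem \ref{thm consistent} leaves their theorem intact but disproves the extension. If $k'\ge1$, the limit is at most $(1-2^{-d})|V|$, whereas $\ah(A)$ reaches $|A|$. For independent standard normal noise, $z=3.1$ and $\alpha=0.05$, we have $k'\geq1$ as soon as $|M\setminus\bZ|\ge60$.

\section{True discovery proportions from extent alone} \label{sec extent}

The Bonferroni companion looks at the height of the signal. We now show that the set $\bZ$ by itself implies much more than $\ac$ reports.

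In this section we use the random field model with the following assumption.
\begin{quote}
(G)\quad The mask is connected, $z\ge1$ and $k\ge1$. The noise is centered Gaussian with unit variances, and its covariance matrix $\Sigma$ has all eigenvalues in $[\lambda,\Lambda]$, where $\lambda>0$.
\end{quote}
Stationarity is not needed. White noise smoothed by a Gaussian kernel qualifies, since its spectral density on the lattice is positive and continuous. Constants may depend on $d,\alpha,\lambda,\Lambda$ and on the parameters $R,\kappa,\epsilon$ introduced below, but never on $M$, $z$ or $k$.

\subsection{Extent bounds}

Under (G) the unused level has an explicit lower bound.

\begin{lemma} \label{lem gauss}
Assume (G) and let $\delta_0=\exp\{-11\cdot3^d(k+1)z^2/\lambda\}$. If $\chi_U>k$, then $\underline\delta(U)\ge\delta_0$. Moreover, for a constant $c_0$,
\begin{equation} \label{eq log}
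\log(m/\delta_0)\le c_0kz^2 .
\end{equation}
\end{lemma}

Call a function $g\ge0$ an \emph{extent bound at level $\beta$} if, under every $\PP$ and with probability at least $1-\beta$, all clusters $C\subseteq\bZ$ have $a_\PP(C)\ge g(|C|)$. Define
\[
\ah_g(V)=\sum_C\max\{s_k(C),\,g(|C|)\}\ \ge\ \ac(V).
\]
Here and in Theorem \ref{thm fast}, the sum is over the large components $C$ of $V\cap\bZ$.

\begin{lemma} \label{lem transfer}
Assume (G). If $g$ is an extent bound at level $\delta_0$, then $\ah_g$ is valid at level $\alpha$.
\end{lemma}

\subsection{The number of null voxels in a cluster}

The noise has \emph{range} $R\in\mathbb N$ if its values at $\ell_\infty$-distance $R$ or more are uncorrelated. In that case let $q=p$, where $p=\QQ(\by_v>z)$. Without a range assumption let $q=e^{-z^2/(2\Lambda)}$. Define
\[
\mu_n=\min\{q^{1/d}n,\ qm\},\qquad u(n)=\mu_n+\frac{\log m}{\log(e+\mu_n^{-1}\log m)} .
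\]

\begin{theorem} \label{thm extent}
Assume (G). There is a constant $c$ such that
\[
\ah(V)=\sum_C\max\{s_k(C),\ |C|-c\,u(|C|)\}
\]
is valid at level $\alpha$.
\end{theorem}

Suppose that $k$ is fixed and $z$ is calibrated to it, as \citet{Goeman2023} recommend, and let $m\to\infty$. By (\ref{eq log}), $q$ is at most a fixed negative power of $m$. Hence $u(n)$ is bounded for $n\le q^{-1/(2d)}$, and $u(n)/n\le q^{1/d}+q^{1/(2d)}\log m$ for larger $n$. The TDP bound therefore tends to 1 for all supra-threshold clusters of growing size, whatever their shape. The separator bound stays below $\rho_k$, and below $1/(k+1)$ for lines.

\subsection{Subcritical thresholds and computation}

Theorem \ref{thm extent} adds something only when $q$ is small. The next result covers lower thresholds too. Call $z$ \emph{subcritical}, with rate $\kappa>0$, if for all $v\in M$ and $n\ge1$,
\[
\QQ(\textrm{$v$ lies in a cluster $C\subseteq\bY$ of size $n$})\le e^{-\kappa n}.
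\]
Under (G) this holds for all sufficiently large $z$, by Lemma \ref{lem count} and (\ref{eq tail}) in the appendix. For independent noise it holds whenever $p$ is below the site percolation threshold \citep{Antunovic2008}.

\begin{theorem} \label{thm fast}
Assume (G) and let $z$ be subcritical with rate $\kappa$. There are constants $\gamma>0$ and $c$ such that
\[
\tilde{\mathbf a}(V)=\sum_{|C|\le ck}s_k(C)+\sum_{|C|>ck}(\gamma\vee\rho_k)\,|C|
\]
is valid at level $\alpha$ and satisfies $\tilde{\mathbf a}\ge\ac$. It can be computed in worst-case time $|V|\exp\{O(k^{1-1/d}\log(k+1))\}$. This is $O(|V|)$ for fixed $k$, and $|V|\,m^{o(1)}$ in general.
\end{theorem}

Computing $\ac$ itself is NP-hard already for $k=1$ and $d=2$, where it is equivalent to finding the size of a maximum independent set in a grid with diagonals \citep{Ebadi2022}. It is thus easier to beat the separator bound than to evaluate it. For fixed $z$ and $m\to\infty$, (\ref{eq log}) forces $k\to\infty$. The separator TDP then tends to 0 uniformly over regions, while $\tilde{\mathbf a}$ gives at least $\gamma$ to every supra-threshold cluster larger than $ck$.

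The proofs of Theorems \ref{thm extent} and \ref{thm fast} give extent bounds at level $\delta_0/2$. The maximum of the two may therefore be used, with the same running time.

\section{Upper bounds}

\subsection{The limit on the unused level}

\begin{theorem} \label{thm level}
In the random field model, let $\QQ$ have a density. Let $\beta(U)\in[0,\alpha]$ be non-decreasing in $U\subseteq M$. If $\ac\vee\bb_{\beta(\bZ)}$ is valid at level $\alpha$ for every companion, then $\beta(U)\le\alpha-\QQ(\chi_{\bY\setminus U}>k)$ for all $U$.
\end{theorem}

This limit exceeds $\underline\delta(U)$ by at most the probability that a large component of $\bY$ meets both $U$ and its complement. Among monotone rules, Lemma \ref{lem level} is optimal up to this boundary effect.

\subsection{The limits of extent bounds}

We next compare our bounds with arbitrary extent bounds. The competitors need not be compatible with cluster inference, and may use level $1/2$. First, the function $u$ has the right order, uniformly in the cluster size, the mask size and the thresholds.

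\begin{theorem} \label{thm sharp}
Assume (G) with range $R$, let $k\ge2$, and let $M$ be a cube. There are constants $c'>0$ and $m_0$ such that, if $m\ge m_0$, every extent bound $g$ at level $1/2$ satisfies
\[
n-g(n)\ge c'\min\{n,u(n)\}\qquad\textrm{for all $1\le n\le m/2$}.
\]
\end{theorem}

Second, for large clusters the best possible TDP is attained up to any $\epsilon$. This needs neither finite range nor subcriticality.

\begin{theorem} \label{thm first order}
Assume (G) and let $M$ be a cube. For every $\epsilon\in(0,1)$ there is a constant $c$ with the following property, for all $\gamma\in[\epsilon,1]$ and $n_0\ge1$. If $\gamma n\mathds 1\{n\ge n_0\}$ is an extent bound at level $1/2$, then $\ah_g$ is valid at level $\alpha$ for
\[
g(n)=(\gamma-\epsilon)\,n\,\mathds 1\{n\ge 2n_0\vee ckz^2\}.
\]
\end{theorem}

\section{Discussion}

A researcher can keep every conclusion of the separator bound and still certify a TDP close to 1 where the data support it. The levels in Lemma \ref{lem level} and Theorem \ref{thm perm} are explicit and hold in finite samples. The constants in Section \ref{sec extent} are large, especially for smooth noise. Those results describe what extent can certify, but would need numerical calibration before use. We have not measured the gain on real data.

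Some cases are not covered. Theorem \ref{thm perm} relies on ties, and does not apply when $k$ is fixed and a continuous $z$ is calibrated by permutations. In the random field model we dominate $\ac$, but not necessarily the full closed testing procedure for which $\ac$ is a shortcut. Finally, Theorems \ref{thm sharp} and \ref{thm first order} concern bounds that depend only on the size of a cluster. A companion that also uses shape or height can do better on particular clusters.

\appendix

\section{Proofs of Theorems and Lemmas} \label{sec proofs}

\subsection{Proof of Theorem \ref{thm recycle}}

Fix $\PP$ and let $\delta^*=\alpha-f(N)$, which is not random. With probability at least $1-f(N)-\delta^*=1-\alpha$, we have $\chi_{N\cap\bZ}\le k$ and $\bb_{\delta^*}$ is correct. On this event $\ac$ is correct. Moreover, $N$ is one of the sets $W$ in the definition of $\bd$, so $\boldsymbol\beta\le\bd\le\delta^*$. Hence $\bb_{\boldsymbol\beta}\le\bb_{\delta^*}$ is correct too. \qed

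\subsection{Proof of Lemma \ref{lem level}}

Take $f(W)=\QQ(\chi_{W\cap\bY}>k)$. Suppose $\chi_{W\cap U}\le k$. A cluster in $W\cap\bY$ with more than $k$ voxels cannot lie in $U$, so neither can the component of $\bY$ that contains it. Thus $f(W)\le\alpha-\underline\delta(U)$, which gives $0\le\underline\delta(\bZ)\le\bd$.

For a cluster $S$ of size $k+1$, let $O_S$ be the event that $S$ is the only large component of $\bY$. If $\chi_U>k$, choose such an $S\subseteq U$. Then $O_S$ and the event in the definition of $\underline\delta(U)$ are disjoint, and both imply $\chi_\bY>k$. Therefore
\begin{equation} \label{eq only}
\underline\delta(U)\ge\QQ(O_S).
\end{equation}
With a positive density, $\QQ(O_S)\ge\QQ(\bY=S)>0$. \qed

\subsection{Proof of Theorem \ref{thm perm}}

We condition throughout on the orbit of $\bx_N$. Then $\bx_N$ is uniform on the orbit. Its images under the random group elements are i.i.d.\ uniform on the orbit, and independent of $\bx$. For $x$ in the orbit, let $t(x)$ be the size of the largest supra-threshold cluster in $N$. Put $u_j=\PP(t(\bx_N)\ge j)$, so that $1=u_0\ge\cdots\ge u_{m+1}=0$.

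Let $\bk'$ be the $r$th largest of $t(\boldsymbol\pi_i\bx_N)$, $i=2,\ldots,w$. Let $\varphi(u)$ be the probability that a $\mathrm{Bin}(w-1,u)$ variable is less than $r$. Then $-\varphi'$ is the $\mathrm{Beta}(r,w-r)$ density, $\int_0^1\varphi=r/w\le\alpha$, and $\PP(\bk'<j)=\varphi(u_j)$. Write
\[
\Delta_j=\PP(\bk'=j)=\varphi(u_{j+1})-\varphi(u_j),\qquad\sigma=\sum_{j=0}^m\Delta_j^2 .
\]

If $\ac$ is incorrect, then $t(\bx_N)>k$. At most $r$ of the values $\chi_{\bZ(\boldsymbol\pi_i\bx)}$ exceed $k$, and the one with $i=1$ does, so $\bk'\le k<t(\bx_N)$. On $[u_{j+1},u_j]$ the function $\varphi$ decreases by $\Delta_j$ with slope at most $h$ in absolute value. The integral of $\varphi-\varphi(u_j)$ over this interval is therefore at least $\Delta_j^2/(2h)$, and
\begin{equation} \label{eq ties}
\PP(\textrm{$\ac$ is incorrect})\le\sum_{j=0}^m(u_j-u_{j+1})\varphi(u_j)\le\alpha-\frac\sigma{2h}.
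\end{equation}

Let $\bk''\le\bar\bk$ be defined like $\bar\bk$, but from the voxels in $N$ only. It is the maximum of four independent copies of $\bk'$, and it is independent of $\bx$ and the companion. By monotonicity and conditional validity, $\bb_{\boldsymbol\beta}$ is incorrect with probability at most $\mathrm E[1/\{4h(\bk''+1)\}]$. Let $F$ be the distribution function of $\bk'$. By Cauchy--Schwarz, $F(j)^2\le(j+1)\sigma$. Also, $F(\bk'')$ is stochastically at least the maximum of four independent uniform variables. Hence
\[
\mathrm E\frac1{\bk''+1}\le\sigma\,\mathrm E F(\bk'')^{-2}\le\sigma\int_0^1 4u^3u^{-2}\,du=2\sigma .
\]
So $\bb_{\boldsymbol\beta}$ is incorrect with probability at most $\sigma/(2h)$. Adding (\ref{eq ties}) completes the proof. \qed

\subsection{Proof of Theorem \ref{thm consistent}}

In the first setting, $A\subseteq\bZ$ with probability tending to 1, and then $\boldsymbol\beta\ge\underline\delta(A)>0$ by Lemma \ref{lem level}. In the second, $\boldsymbol\beta\ge1/\{4h(m+1)\}$, and Hoeffding's inequality for random signs shows that the null $p$-values are valid conditionally on the orbit. In both settings $\mathbf p_v\to0$ in probability for $v\in A$; in the second this follows from the law of large numbers. Thus $\ah\ge a_\PP$ with probability tending to 1. By Theorems \ref{thm recycle} and \ref{thm perm}, $\ah\le a_\PP$ with probability at least $1-\alpha$. \qed

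\subsection{Proof of Lemma \ref{lem gauss}}

Let $S\subseteq M$ be a cluster of size $k+1$. Let $T$ consist of $S$ and its neighbors in $M$, and put $\tau=|T|\le3^d(k+1)$. Given $\by_{M\setminus T}$, the vector $\by_T$ is Gaussian. Its conditional mean $\boldsymbol\nu$ satisfies $\mathrm E\|\boldsymbol\nu\|^2\le\tau$. Its conditional covariance $((\Sigma^{-1})_{TT})^{-1}$ has eigenvalues at least $\lambda$ and diagonal entries at most 1, hence determinant at most 1.

The event $E=\{\chi_{\bY\setminus T}\le k,\ \|\boldsymbol\nu\|^2\le4\tau\}$ is determined by $\by_{M\setminus T}$, and has probability at least $1-\alpha-1/4\ge1/4$. The box $B=(z,z+1)^S\times(0,1)^{T\setminus S}$ has volume 1. On $E$, all $x\in B$ have $\|x-\boldsymbol\nu\|\le4z\sqrt\tau$. Together, $E$ and $\by_T\in B$ imply $O_S$. Since $\lambda\le1\le z$,
\[
\QQ(O_S)\ge\tfrac14(2\pi)^{-\tau/2}e^{-8z^2\tau/\lambda}\ge e^{-11z^2\tau/\lambda}\ge\delta_0 .
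\]
The first claim follows from (\ref{eq only}).

The events $O_S$ are disjoint, so $M$ has at most $1/\delta_0$ clusters of size $k+1$. If $m>k$, these cover $M$, because $M$ is connected. In either case $m\le(k+1)/\delta_0$, which gives (\ref{eq log}). \qed

\subsection{Proof of Lemma \ref{lem transfer}}

Let $\bb_\beta(C)=g(|C|)$ if $\beta\ge\delta_0$ and $C\subseteq\bZ$ is a cluster, and $\bb_\beta(C)=0$ otherwise. This is a companion, so $\ac\vee\bb_{\underline\delta(\bZ)}$ is correct with probability at least $1-\alpha$. Suppose it is correct. If $\chi_\bZ\le k$, then $\ah_g=0$. Otherwise $\underline\delta(\bZ)\ge\delta_0$, so $\max\{s_k(C),g(|C|)\}\le a_\PP(C)$ for all clusters $C\subseteq\bZ$. Now sum over the large components of $V\cap\bZ$. \qed

\subsection{Proof of Theorem \ref{thm extent}}

We start with a counting lemma, of a kind that is standard for lattice animals.

\begin{lemma} \label{lem count}
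Let $1\le t\le n$. At most $(23n/t)^{dt}$ sets of $t$ voxels contain a given voxel $v$ and lie in a cluster of size $n$.
\end{lemma}

\begin{proof}
Walk around a spanning tree of the cluster, starting at $v$, in at most $2n$ steps. List the $t$ voxels in order of first visit. Their successive differences determine the set, and form a vector in $\mathbb Z^{d(t-1)}$ of $\ell_1$-norm at most $2dn$. With $\theta=t/n$, the number of such vectors is at most
\[
e^{2dn\theta}\Big(\sum_{j\in\mathbb Z}e^{-\theta|j|}\Big)^{dt}\le e^{2dt}(1+2/\theta)^{dt}\le(3e^2n/t)^{dt}.\qedhere
\]
\end{proof}

We use two more facts repeatedly. First, $\sum_{v\in S}\by_v$ has variance at most $\Lambda|S|$, so
\begin{equation} \label{eq tail}
\QQ(S\subseteq\bY)\le e^{-z^2|S|/(2\Lambda)}.
\end{equation}
Second, $g$ is an extent bound at level $\beta$ if, with probability at least $1-\beta$, all clusters $C\subseteq M$ have $|C\setminus\bY|\ge g(|C|)$. This is because the null voxels of any $C\subseteq\bZ$ lie in $N\cap\bZ$, which is distributed as $N\cap\bY$.

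We show that $g(n)=(n-cu(n))_+$ is an extent bound at level $\delta_0/2$; Lemma \ref{lem transfer} then gives the theorem. Let $z_0^2=4d\Lambda\log23$. If $z<z_0$, then $u(n)\ge qn$ for $n\le m$, with $q$ bounded away from 0, so $g=0$ for large $c$. Let $z\ge z_0$. By minimality of $k$, Lemma \ref{lem count} and (\ref{eq tail}),
\[
\alpha<\QQ(\chi_\bY\ge k)\le m\,23^{dk}e^{-kz^2/(2\Lambda)}\le me^{-kz^2/(4\Lambda)}.
\]
Hence $\ell=\log(2m^2/\delta_0)$ satisfies $\log m\le\ell\le c_1\log m$ for a constant $c_1$.

Put $R=1$ if no range is assumed. In both cases $\QQ(S\subseteq\bY)\le q^{|S|}$ for every $S$ within one coset of $(R\mathbb Z)^d$. Fix $n\le m$, and put
\[
x=\ell/\mu_n,\qquad\psi=\mu_n+\ell/\log(e+x)\le c_1u(n),\qquad t=\lceil63\psi\rceil .
\]
Since $\log(e+x)\le\sqrt{e+x}$, we have $t/(23\mu_n)\ge e(1+x)/\sqrt{e+x}\ge\sqrt{e+x}$. The probability that some cluster of size $n$ contains $t$ voxels of $\bY$ from one coset is zero if $t>n$, and otherwise at most
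\[
q^t\min\{m(23n/t)^{dt},\,(em/t)^t\}\le m(23\mu_n/t)^t\le m(e+x)^{-t/2}\le me^{-\ell}=\frac{\delta_0}{2m}.
\]
Sum over $n$. With probability at least $1-\delta_0/2$, every cluster $C$ has $|C\cap\bY|\le63R^dc_1u(|C|)$. \qed

\subsection{Proof of Theorem \ref{thm fast}}

We first show that, at a subcritical threshold, a long cluster cannot lie almost entirely in $\bY$.

\begin{lemma} \label{lem subcritical}
Assume (G), and let $z\le z_1$ be subcritical with rate $\kappa$. There are constants $\gamma\in(0,1/2]$ and $\kappa'>0$, which may also depend on $z_1$, such that for all $n\geq1$,
\[
\QQ(\textrm{some cluster $C\subseteq M$ of size $n$ has $|C\setminus\bY|\le\gamma n$})\le2m^2e^{-\kappa'n}.
\]
\end{lemma}

\begin{proof}
Write $\by=\by'+\sqrt\lambda\,\boldsymbol\xi$, where $\by'\sim N(0,\Sigma-\lambda I)$ and $\boldsymbol\xi\sim N(0,I)$ are independent. Given $\by'$, the voxels belong to $\bY$ independently, with probabilities $\mathbf q_v$. The standard normal upper tail at $x$ is at least the density at $|x|+1$, so $-\log\mathbf q_v\le c_1(1+(\by_v')^2)$ for a constant $c_1$.

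Let $\mathcal S$ be the family of sets of at most $\gamma n$ voxels that lie in a cluster of size $n$ in $M$. By Lemma \ref{lem count}, $|\mathcal S|\le me^{\omega n}$, where $\omega=\gamma+d\gamma\log(23/\gamma)$. Let $E$ be the event that $\|\by'_S\|^2\le\kappa n/(8c_1)$ for all $S\in\mathcal S$. Since $\mathrm E\exp\{\|\by'_S\|^2/(4\Lambda)\}\le2^{|S|/2}$, for small enough $\gamma$ we have
\[
\QQ(E^c)\le me^{\omega n}2^{\gamma n/2}e^{-\kappa n/(32c_1\Lambda)}\le me^{-\kappa n/(64c_1\Lambda)}.
\]
Take $\gamma$ also so small that $c_1\gamma\le\kappa/8$ and $\gamma\log(e/\gamma)\le\kappa/4$. On $E$ we then have $\prod_{v\in S}\mathbf q_v\ge e^{-\kappa n/4}$ for all $S\in\mathcal S$.

Let $B_S$ be the event that $S$ lies in a cluster of size $n$ contained in $\bY\cup S$. The event in the lemma implies $B_S$ for some $S\in\mathcal S$. As $B_S$ depends only on $\bY\setminus S$, conditioning on $\by'$ gives
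\[
\sum_{S\in\mathcal S}\QQ(B_S\cap E)\le e^{\kappa n/4}\sum_{S\in\mathcal S}\QQ(B_S,\ S\subseteq\bY).
\]
If $B_S$ occurs and $S\subseteq\bY$, then $S$ is a subset of a component of $\bY$ of some size $j\ge n$. The expected number of components of size $j$ is at most $me^{-\kappa j}$. Each has at most $(e/\gamma)^{\gamma j}\le e^{\kappa j/4}$ subsets in $\mathcal S$. The right-hand side is therefore at most $e^{\kappa n/4}\sum_{j=n}^mme^{-3\kappa j/4}\le m^2e^{-\kappa n/2}$.
\end{proof}

Now let $z_1^2=4d\Lambda\log(23\cdot2^d)$, take $\gamma$ from Lemma \ref{lem subcritical}, and put $g(n)=(\gamma\vee\rho_k)\,n\,\mathds1\{n>ck\}$. By (\ref{eq ceiling}), $\tilde{\mathbf a}=\ah_g\ge\ac$. We show that $g$ is an extent bound at level $\delta_0/2$ if $c$ is large.

Suppose $z\ge z_1$. Apply Lemma \ref{lem count} and (\ref{eq tail}) with $t=\lceil2^{-d}n\rceil$. The probability that a cluster of some size $n>ck$ has at least $2^{-d}n$ voxels in $\bY$ is at most $m^2\exp\{-ckz^2/(2^{d+2}\Lambda)\}$. By (\ref{eq log}) this is at most $\delta_0/2$ for large $c$. This suffices, because $\gamma\vee\rho_k\le1-2^{-d}$.

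Suppose $z<z_1$, so that $\log(m/\delta_0)\le c_0z_1^2k$. If $\rho_k\le\gamma$, Lemma \ref{lem subcritical} bounds the error probability by $2m^3e^{-\kappa'ck}$, which is at most $\delta_0/2$ for large $c$. If $\rho_k>\gamma$, then $k<(d/\gamma)^d$, so $m$ is bounded by a constant. Taking $c$ above that constant gives $g(n)=0$ for all $n\le m$.

Validity follows from Lemma \ref{lem transfer}. The components of $V\cap\bZ$ are found in time $O(|V|)$. If $|C|\le ck$, then $s_k(C)\le cdk^{1-1/d}$ by (\ref{eq ceiling}). We find $s_k(C)$ by trying all subsets up to that size. There are at most $(ck+1)^{cdk^{1-1/d}}$ of them, and each takes time $O(|C|)$. Finally, $\alpha<\QQ(\chi_\bY\ge k)\le me^{-\kappa k}$ gives $k=O(\log m)$, so the time is $|V|\,m^{o(1)}$. \qed

\subsection{Proof of Theorem \ref{thm level}}

The case $U=M$ is trivial, so let $W=M\setminus U\ne\emptyset$. Since $\QQ$ has a density and $\beta(U)\le1-\alpha$, there is an event $E$, determined by the scores in $W$ and disjoint from $\{\chi_{W\cap\bZ}>k\}$, that has probability $\beta(U)$ whenever $W\subseteq N$. Let $\bb_\beta(V)=1$ if $V=W$, $E$ occurs and $\beta\ge\beta(U)$, and let $\bb_\beta(V)=0$ otherwise. This is a companion, as it can be incorrect only if $W\subseteq N$.

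Take $\PP$ with $N=W$ and all scores in $U$ above $z$. Then $\beta(\bZ)\ge\beta(U)$, so the combined bound for $W$ is positive on $E\cup\{\chi_{W\cap\bZ}>k\}$. Validity gives $\beta(U)+\QQ(\chi_{\bY\setminus U}>k)\le\alpha$. \qed

\subsection{Proof of Theorem \ref{thm sharp}}

We may assume $R\ge2$. Take $N=M\cap(R\mathbb Z)^d$, and let all active voxels be supra-threshold. The null voxels belong to $\bZ$ independently, with probability $p$. Fix $n\le m/2$ and let $t=\lceil c'\min\{n,u(n)\}\rceil$. It suffices to show that, with probability above $1/2$, some cluster in $\bZ$ of size $n$ has $t$ null voxels. All estimates below are uniform in $n$ and $z$.

\emph{Step 1: $p$ is not too small.} For $v\ne v'$, the variance of $\by_v+\by_{v'}$ is at most $4-2\lambda$. As $k\ge2$, we have $\alpha<\QQ(\chi_\bY\ge2)\le3^dm\,e^{-z^2/(2-\lambda)}$. Since $p$ is at least the normal density at $z+1$, it follows that $pm\ge m^{\lambda/3}$ for large $m$.

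\emph{Step 2: connecting null voxels.} The other neighbors in $M$ of a null voxel are active, and they form a cluster because $d\ge2$. In any cluster in $M$ we may thus replace each voxel outside $\bZ$ by these neighbors. The result is a cluster in $\bZ$ that is at most $3^d$ times as large. In particular $\bZ$ is connected. As $|\bZ|\ge m/2$ for large $m$, any smaller cluster in $\bZ$ extends to one of size $n$. With Step 1, this settles the case $t=1$. From now on $t\ge2$, so $t\le2c'\min\{n,u(n)\}$.

We use the classical bound on the length of a tree through $t$ points \citep[cf.][]{Few1955}. Among $j\ge2$ voxels in a cube of side $s$, two are within $\ell_\infty$-distance $2sj^{-1/d}$: cut the cube into $(\lceil j^{1/d}\rceil-1)^d<j$ equal parts. Join these two by a shortest path, discard one of them, and repeat. This puts any $t$ voxels of the cube in a cluster of size at most $1+4st^{1-1/d}$. Let $c_1=5\cdot3^d$. We succeed if some cube in $M$ of side $s\le n/(c_1t^{1-1/d})$ contains $t$ voxels of $N\cap\bZ$.

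\emph{Step 3: finding such a cube.} Let $s_0=\min\{m^{1/d},n/(c_1t^{1-1/d})\}$. For small $c'$ we have $s_0^d\ge(2R)^dt$. Let $s\ge s_0/2$ be the largest multiple of $R$ not exceeding $s_0$. A cube of side $s$ has $\nu=(s/R)^d\ge t$ null voxels, and $M$ contains at least $m/\{(2R)^d\nu\}$ disjoint such cubes. With $c_2=(2R)^{-d}/c_1$ and $\sigma=c_2\mu_n/t$,
\[
\frac{\nu p}t\ge(2R)^{-d}\min\Big\{\frac{pm}t,\Big(\frac{p^{1/d}n}{c_1t}\Big)^d\Big\}\ge\min\{\sigma,\sigma^d\}.
\]
If $\nu p\ge8t$, a single cube succeeds with probability above $1/2$, by Chebyshev's inequality.

Otherwise $\sigma<8$, so $2c'\mu_n\le t/2$ provided $c'\le c_2/32$. Put $x=\mu_n^{-1}\log m$. From $t\le2c'u(n)$ we get
\[
t\le\frac{4c'\log m}{\log(e+x)}\le\log m,
\]
and hence $\sigma\ge c_2/(e+x)$. Form $t$ disjoint groups of $\lfloor\nu/t\rfloor$ null voxels in a cube. Each group meets $\bZ$ with probability at least
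\[
1-e^{-\nu p/(2t)}\ge\tfrac14\min\{1,\nu p/t\}\ge\tfrac14\{c_2/(e+x)\}^d\ge(e+x)^{-c_3},
\]
where the constant $c_3$ does not depend on $c'$. A cube therefore succeeds with probability at least $m^{-4c_3c'}$, which is at least $m^{-\lambda/6}$ for small $c'$. Since $\nu<8t/p$, Step 1 shows that there are at least $m^{\lambda/3}/\{8(2R)^d\log m\}$ independent cubes. The probability that one succeeds tends to 1. \qed

\subsection{Proof of Theorem \ref{thm first order}}

By Lemma \ref{lem transfer} it suffices to show that $g$ is an extent bound at level $\delta_0$. Let $l=\lceil3d/\epsilon\rceil$ and $\theta=\epsilon/\{6(l+1)^d\}$. We may assume that the side of $M$ is at least $l$, since otherwise $g(n)=0$ for $n\le m$ when $c\ge l^d$. Fix a null set $N$. We show that, with probability at least $1-\delta_0$, every cluster $C$ with $C\cap N\subseteq\bY$ has $|C\setminus N|\ge g(|C|)$.

\emph{Step 1: walls.} For $j=1,\ldots,l$, let $L_j$ be the set of voxels in $M$ with some coordinate equal to $j$ modulo $l$, and let $N_j=N\setminus L_j$. The components of $M\setminus L_j$ are boxes, which we call cells. The \emph{frame} of a cell is the set of its neighbors in $M$ outside the cell. A frame lies in $L_j$, and a cell and its frame together have at most $(l+1)^d$ voxels. A frame is a union of faces, at least one for each coordinate direction, and faces for different directions intersect. So every frame is a cluster.

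Let $X_j$ be the set of $x\in\mathbb R^M$ with the following property: every cluster $D\subseteq M$ with $|D|\ge n_0$ and $x_v>z$ on $D\cap N_j$ has $|D\setminus N_j|\ge\gamma|D|$. Apply the hypothesis to the null set $N_j$, with all active voxels supra-threshold. This gives $\QQ(\by\in X_j)\ge1/2$.

\emph{Step 2: two likely events.} By the Gaussian isoperimetric inequality \citep{Borell1975}, a standard Gaussian vector is at distance $s$ or more from a set of probability at least $1/2$ with probability at most $e^{-s^2/2}$. Put $\tau=\log(2l/\delta_0)$. With probability at least $1-\delta_0/2$, the vector $\by$ is then at squared distance less than $2\Lambda\tau$ from every $X_j$.

Let $\eta=\sqrt\lambda\,(\theta/23)^d/e$, and call $v$ \emph{marginal} if $z<\by_v\le z+\eta$. Bounding the joint density shows that $t$ given voxels are all marginal with probability at most $(\eta/\sqrt\lambda)^t$. By Lemma \ref{lem count} with $t=\lceil\theta n\rceil$, the probability that a cluster of some size $n\ge ckz^2$ has $\theta n$ or more marginal voxels is at most $m^2e^{-\theta ckz^2}$. By (\ref{eq log}), we can choose $c$ so that this is at most $\delta_0/2$, and so that $2\Lambda\tau/\eta^2\le\theta ckz^2$.

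\emph{Step 3: repairing the cluster.} Suppose both likely events occur. Let $C$ be a cluster of size $n\ge2n_0\vee ckz^2$ with $C\cap N\subseteq\bY$. Each voxel lies in at most $d$ of the sets $L_j$, so we can choose $j$ with $|C\cap L_j|\le dn/l\le\epsilon n/3$. Choose $x\in X_j$ with $\|\by-x\|^2<2\Lambda\tau$. Call $v\in C\cap N_j$ \emph{damaged} if $x_v\le z$. A damaged voxel is marginal or has $|\by_v-x_v|>\eta$, so there are at most $2\theta n$ of them.

Form $D$ from $C$ by removing every cell that contains a damaged voxel and adding its frame. A path can enter or leave a cell only through its frame, so $D$ is a cluster, and $x_v>z$ on $D\cap N_j$. At most $2\theta n(l+1)^d=\epsilon n/3$ voxels were removed, and at most $\epsilon n/3$ were added. In particular $|D|\ge n_0$. Since $x\in X_j$,
\[
\gamma(1-\epsilon/3)n\le|D\setminus N_j|\le|C\setminus N|+|C\cap L_j|+\epsilon n/3 .
\]
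Hence $|C\setminus N|\ge(\gamma-\epsilon)n$. \qed

\begin{thebibliography}{}

\bibitem[Andreella et~al., 2023]{Andreella2023}
Andreella, A., Hemerik, J., Finos, L., Weeda, W., and Goeman, J. (2023).
Permutation-based true discovery proportions for functional magnetic resonance imaging cluster analysis.
{\em Statistics in Medicine}, 42:2311--2340.

\bibitem[Antunovi\'c and Veseli\'c, 2008]{Antunovic2008}
Antunovi\'c, T. and Veseli\'c, I. (2008).
Sharpness of the phase transition and exponential decay of the subcritical cluster size for percolation on quasi-transitive graphs.
{\em Journal of Statistical Physics}, 130:983--1009.

\bibitem[Arias-Castro and Grimmett, 2013]{AriasCastro2013}
Arias-Castro, E. and Grimmett, G.~R. (2013).
Cluster detection in networks using percolation.
{\em Bernoulli}, 19:676--719.

\bibitem[Blain et~al., 2022]{Blain2022}
Blain, A., Thirion, B., and Neuvial, P. (2022).
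Notip: Non-parametric true discovery proportion control for brain imaging.
{\em NeuroImage}, 260:119492.

\bibitem[Borell, 1975]{Borell1975}
Borell, C. (1975).
The Brunn--Minkowski inequality in Gauss space.
{\em Inventiones Mathematicae}, 30:207--216.

\bibitem[Cox et~al., 1993]{Cox1993}
Cox, J.~T., Gandolfi, A., Griffin, P.~S., and Kesten, H. (1993).
Greedy lattice animals I: Upper bounds.
{\em Annals of Applied Probability}, 3:1151--1169.

\bibitem[Dmitrienko et~al., 2008]{Dmitrienko2008}
Dmitrienko, A., Tamhane, A.~C., and Wiens, B.~L. (2008).
General multistage gatekeeping procedures.
{\em Biometrical Journal}, 50:667--677.

\bibitem[Ebadi et~al., 2022]{Ebadi2022}
Ebadi, S., Keesling, A., Cain, M., et~al. (2022).
Quantum optimization of maximum independent set using Rydberg atom arrays.
{\em Science}, 376:1209--1215.

\bibitem[Few, 1955]{Few1955}
Few, L. (1955).
The shortest path and the shortest road through $n$ points.
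{\em Mathematika}, 2:141--144.

\bibitem[Friston et~al., 1994]{Friston1994}
Friston, K.~J., Worsley, K.~J., Frackowiak, R.~S., Mazziotta, J.~C., and Evans, A.~C. (1994).
Assessing the significance of focal activations using their spatial extent.
{\em Human Brain Mapping}, 1:210--220.

\bibitem[Goeman et~al., 2023]{Goeman2023}
Goeman, J.~J., G\'orecki, P., Monajemi, R., Chen, X., Nichols, T.~E., and Weeda, W. (2023).
Cluster extent inference revisited: quantification and localisation of brain activity.
{\em Journal of the Royal Statistical Society, Series B}, 85:1128--1153. Cited from arXiv:2208.04780 (August 2022).

\bibitem[Goeman and Solari, 2011]{Goeman2011}
Goeman, J.~J. and Solari, A. (2011).
Multiple testing for exploratory research.
{\em Statistical Science}, 26:584--597.

\bibitem[Hayasaka and Nichols, 2003]{Hayasaka2003}
Hayasaka, S. and Nichols, T.~E. (2003).
Validating cluster size inference: random field and permutation methods.
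{\em NeuroImage}, 20:2343--2356.

\bibitem[Hemerik and Goeman, 2018]{Hemerik2018}
Hemerik, J. and Goeman, J. (2018).
Exact testing with random permutations.
{\em TEST}, 27:811--825.

\bibitem[Lee, 1993]{Lee1993}
Lee, S. (1993).
An inequality for greedy lattice animals.
{\em Annals of Applied Probability}, 3:1170--1188.

\bibitem[Lee, 1997]{Lee1997}
Lee, S. (1997).
The power laws of $M$ and $N$ in greedy lattice animals.
{\em Stochastic Processes and their Applications}, 69:275--287.

\bibitem[Martin, 2002]{Martin2002}
Martin, J.~B. (2002).
Linear growth for greedy lattice animals.
{\em Stochastic Processes and their Applications}, 98:43--66.

\bibitem[Peyrouset et~al., 2025]{Peyrouset2025}
Peyrouset, N., Neuvial, P., and Thirion, B. (2025).
Cluster size matters: a comparative study of Notip and pARI for post hoc inference in fMRI.
arXiv:2511.02422.

\bibitem[Poline et~al., 1997]{Poline1997}
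Poline, J.~B., Worsley, K.~J., Evans, A.~C., and Friston, K.~J. (1997).
Combining spatial extent and peak intensity to test for activations in functional imaging.
{\em NeuroImage}, 5:83--96.

\bibitem[Rosenblatt et~al., 2018]{Rosenblatt2018}
Rosenblatt, J.~D., Finos, L., Weeda, W.~D., Solari, A., and Goeman, J.~J. (2018).
All-resolutions inference for brain imaging.
{\em NeuroImage}, 181:786--796.

\bibitem[Tran et~al., 2026]{Tran2026}
Tran, N., Leung, D., and Hemerik, J. (2026).
Interpolation and coherence in multiple testing.
arXiv:2610.18205.

\end{thebibliography}
\end{document}
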